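\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remi}[thmi]{Remark}

\newcommand{\Sep}{\mathbf{Sep}}
\newcommand{\Emb}{\mathbf{Emb}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Sharp bounds for separability in virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a compact cube complex with a local isometry to a Salvetti complex. Hagen and Patel showed that an element of length $n$ outside $\pi_1Z$ is separated from $\pi_1Z$ by a cover, containing $Z$, of degree at most $|Z^{(0)}|(n+1)$. We find the optimal bound, which is $|Z^{(0)}|(\lfloor n/2\rfloor+2)$. For a $K$-quasiconvex subgroup of a hyperbolic group with growth function $\gr$ and a compact special subgroup of index $J$, we reduce their bound $P\,\gr(PK)^{J!}n^{J!}$ on the index of a separating subgroup to $P(\gr(K)+n)$. This index suffices to separate all the cosets that meet a connected set of size $n$ containing the identity, and in this form the bound is optimal in both variables. Without hyperbolicity, we obtain an optimal polynomial bound whose degree is the largest rank of a free abelian subgroup.
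\end{abstract}
\maketitle

\section*{Introduction}
A subgroup $Q$ of a group $G$ is \emph{separable} if it is an intersection of finite-index subgroups. Scott~\cite{Scott} explained the topological meaning of this property: every compact subset of the cover corresponding to $Q$ embeds in an intermediate finite cover. Each formulation leads to a quantitative question. The \emph{separability growth} $\Sep_{G,\cS}(Q,n)$ is the index needed to separate $Q$ from an element of length at most $n$. The \emph{embedding growth} $\Emb_{G,\cS}(Q,n)$ is the index needed to keep apart all the cosets of $Q$ that meet a connected set of at most $n+1$ elements containing $1$. The second function bounds the first; see Section~\ref{sec:background} for the definitions.

The main theorem of Hagen and Patel~\cite{HP} concerns a compact local isometry $Z\to S_\Gamma$ to the Salvetti complex of a right-angled Artin group $A_\Gamma$. Given $g\in A_\Gamma-\pi_1Z$, it extends this map to a local isometry $Y\to S_\Gamma$ with $g\notin\pi_1Y$ and $|Y^{(0)}|\le|Z^{(0)}|(|g|+1)$, where $|g|$ is the length in the standard generators. Our first result is the optimal form of that theorem.

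\begin{thmi}\label{thm:A}
Let $\Gamma$ be a finite simplicial graph, let $Z\to S_\Gamma$ be a based local isometry with $Z$ compact and connected, and let $g\in A_\Gamma-\pi_1Z$. There is a connected based cover $Y\to S_\Gamma$ such that:
\begin{enumerate}
\item $Z\to S_\Gamma$ lifts to a based embedding $Z\hookrightarrow Y$;
\item $g\notin\pi_1Y$;
\item $|Y^{(0)}|\le|Z^{(0)}|\left(\lfloor |g|/2\rfloor+2\right)$.
\end{enumerate}
Conversely, for all positive integers $n$ and $R\ne2$, there are $\Gamma,Z,g$ as above, with $|Z^{(0)}|=R$ and $|g|=n$, such that every compact local isometry $Y\to S_\Gamma$ satisfying (1) and (2) has $|Y^{(0)}|\ge R(\lfloor n/2\rfloor+2)$.
\end{thmi}

The bound is also nearly exact for the index of a separating subgroup, when $Z$ is not required to embed; see Remark~\ref{rem:index}.

Most groups to which such results are applied are only known to be virtually special, and here much more can be gained. If $G$ is hyperbolic, with growth function $\gr_G$ and a compact special subgroup of index $J$, then \cite[Corollary~C]{HP} gives
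\[\Sep_{G,\cS}(Q,n)\le P\,\gr_G(PK)^{J!}\,n^{J!}\]
for $K$-quasiconvex $Q$. The exponent comes from intersecting conjugates of a separating subgroup. We avoid that step by making the whole construction equivariant. Call an action on a CAT(0) cube complex \emph{virtually special} if some finite-index subgroup acts freely with special quotient.

\begin{thmi}\label{thm:B}
Let $G$ act properly, cocompactly and virtually specially on a CAT(0) cube complex $\wt X$. Fix a vertex $\tilde x$ and a finite generating set $\cS$, and let $r$ be the largest rank of a free abelian subgroup of $G$. There is a constant $P$ with the following property. If $Q\le G$ preserves a convex subcomplex that contains $\tilde x$ and has at most $R$ orbits of vertices, then for all $n\ge1$:
\begin{enumerate}
\item $\Sep_{G,\cS}(Q,n)\le\Emb_{G,\cS}(Q,n)\le PRn^r$;
\item $\Sep_{G,\cS}(Q,n)\le\Emb_{G,\cS}(Q,n)\le P(R+n)$ if $G$ is hyperbolic.
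\end{enumerate}
For every $r\ge2$, there is an action for which the bound on $\Emb$ in (1) is optimal up to the value of $P$.
\end{thmi}

Both $G$ and $Q$ may have torsion. In the hyperbolic case we can dispense with the cube complex, and the result is sharp for each non-elementary group.

\begin{cori}\label{cor:C}
Let $G$ be a virtually compact special hyperbolic group with finite generating set $\cS$, and let $\mathcal Q_K$ be the class of $K$-quasiconvex subgroups. There is $P=P(G,\cS)$ such that
\[\Sep_{G,\cS}(Q,n)\le\Emb_{G,\cS}(Q,n)\le P\left(\gr_G(K)+n\right)\]
for all $K\ge0$, $Q\in\mathcal Q_K$ and $n\ge1$. If $G$ is non-elementary, there are $c,n_0>0$ such that, for all $K\ge0$ and $n\ge n_0$,
\[\max_{Q\in\mathcal Q_K}\Sep_{G,\cS}(Q,n)\ge c\,\gr_G(K),\qquad
\max_{Q\in\mathcal Q_K}\Emb_{G,\cS}(Q,n)\ge c\left(\gr_G(K)+n\right).\]
\end{cori}

Thus the embedding growth of $\mathcal Q_K$ is determined up to a constant factor for all $n\ge n_0$, and so is its separability growth for $n_0\le n\le\gr_G(K)$. The corollary applies, for instance, to closed hyperbolic $3$--manifold groups. It improves on~\cite{HP} even when $J=1$, where it replaces the product $\gr_G(PK)\,n$ by a sum.

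Quantitative residual finiteness was introduced by Bou-Rabee~\cite{BouRabee}, and a linear bound for virtually special groups was proved in~\cite{BHP}. Kharlampovich and Vdovina~\cite{KV} bound the order of a separating finite quotient by a polynomial in $n$ whose degree depends on the subgroup. For the trivial subgroup of a free group, the upper bound in Theorem~\ref{thm:A} is due to Buskin~\cite{Buskin}. Beker, Mili\'cevi\'c and Mrazovi\'c~\cite{BMM} recently lowered it to $2n/5+O(1)$ for $F_2$. Theorem~\ref{thm:A} shows that no such improvement holds uniformly in the setting of~\cite{HP}.

Our proof of Theorem~\ref{thm:A} uses a version of the chains of frames of~\cite{BHP,HP}, together with Buskin's idea that about half of the word suffices. Cycles whose lengths are least non-divisors, and surgery on an edge that is traversed only once, both appear for free groups in~\cite{BMM}. The proof of Theorem~\ref{thm:B} follows the plan of Scott's argument, made effective for surfaces by Patel~\cite{Patel}: enlarge a convex core, estimate its volume, and complete it to a cover. We use the canonical completion of Haglund and Wise~\cite{HW}; see also Shepherd's interpretation~\cite{Shepherd}. Related results on the size of convex hulls appear in~\cite{BE,BHS}.

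\begin{remi}[Fixed subgroups]
The graphs in the second part of Theorem~\ref{thm:A} depend on $n$, and we do not determine the growth in $n$ of $\Sep_{G,\cS}(Q,n)$ for a fixed pair $Q\le G$. For the trivial subgroup of $F_2$, this is the problem of the shortest law of the symmetric group~\cite{BMM}. We show in Remark~\ref{rem:wreath} that a bound on $\Sep$ in Theorem~\ref{thm:B}(1) with degree independent of $G$ would force these laws to have superpolynomial length.
\end{remi}

Section~\ref{sec:background} contains definitions and the cubical facts that we need. In Section~\ref{sec:consequences} we prove Corollary~\ref{cor:C}, assuming Theorem~\ref{thm:B}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}, which are independent of one another.

\section{Background}\label{sec:background}

\subsection{Separability growth}
Let $\cS$ be a finite generating set of $G$, with word length $\|\cdot\|$, and let $\gr_G(K)$ be the number of elements of length at most $K$. For $Q\le G$ and $g\in G-Q$, put
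\[D_G(Q,g)=\min\{[G:H]:Q\le H\le G,\ g\notin H\}.\]
Then $\Sep_{G,\cS}(Q,n)$ is the maximum of $D_G(Q,g)$ over all $g\in G-Q$ with $\|g\|\le n$, or $1$ if there is no such $g$.

A subgroup $H\ge Q$ \emph{separates $T\subseteq G$ modulo $Q$} if $Ht=Ht'$ implies $Qt=Qt'$ for all $t,t'\in T$. Let $\Emb_{G,\cS}(Q,n)$ be the least $N$ with the following property: whenever $T$ contains $1$, has at most $n+1$ elements, and spans a connected subgraph of the Cayley graph, some subgroup of index at most $N$ separates $T$ modulo $Q$. Taking $T$ to be a geodesic shows that $\Sep_{G,\cS}\le\Emb_{G,\cS}$. If $G$ is infinite, then $\Emb_{G,\cS}(\{1\},n)\ge n+1$.

\subsection{Nonpositively-curved cube complexes}
General references are~\cite{Haglund,HW,Wise}. Distances and geodesics are taken in the $1$--skeleton. A set of vertices of a graph is \emph{$\kappa$-quasiconvex} if every vertex on a geodesic between two of its points is within distance $\kappa$ of the set.

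\subsubsection{Hyperplanes, gates, and hulls}
Let $u,v$ be vertices of a finite-dimensional CAT(0) cube complex $\wt X$. Let $\cW(u,v)$ be the set of hyperplanes separating them, ordered by declaring $V<W$ when $V$ separates $u$ from $W$. We use the following standard facts.

Two elements of $\cW(u,v)$ are incomparable exactly when they cross. The orders in which geodesics from $u$ to $v$ cross these hyperplanes are exactly the linear extensions of $<$. Hence $p\mapsto\cW(u,p)$ is a bijection from the vertices on such geodesics to the downward-closed subsets of $\cW(u,v)$. The set $\cM(u,v)$ of maximal elements has at most $\dim\wt X$ members. It determines $v$ once $u$ is given, because $\cW(u,v)$ consists of $\cM(u,v)$ and the hyperplanes separating $u$ from a member of $\cM(u,v)$.

If $\wt Z$ is a convex subcomplex, then $v$ has a unique nearest vertex $z\in\wt Z$, its \emph{gate}, and $\cW(z,v)$ is the set of hyperplanes separating $v$ from $\wt Z$. A vertex lies in the convex hull of a set $A$ exactly when no hyperplane separates it from $A$. In particular, a hyperplane crossing the hull of a connected subcomplex crosses that subcomplex.

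The next lemma is a version of \cite[Theorem~2.28]{Haglund}.

\begin{lem}\label{lem:hull}
If $A\subseteq\wt X^{(0)}$ is $\kappa$-quasiconvex, then each vertex of its convex hull is within distance $\kappa\dim\wt X$ of $A$.
\end{lem}

\begin{proof}
Let $v$ be a vertex of the hull and let $a\in A$ be nearest to $v$. For each $W\in\cM(a,v)$, choose $a_W\in A$ on the same side of $W$ as $v$, and let $m_W$ be the median of $a,a_W,v$. Since $m_W$ is on a geodesic from $a$ to $v$, we have $d(m_W,a)=d(m_W,A)$. Since it is on a geodesic from $a$ to $a_W$, this distance is at most $\kappa$. The set $\cW(a,m_W)$ is downward closed and contains $W$. So these sets cover $\cW(a,v)$, and there are at most $\dim\wt X$ of them.
\end{proof}

\subsubsection{Salvetti complexes and canonical completion}
A \emph{letter} is a standard generator of $A_\Gamma$ or its inverse. Two letters are \emph{adjacent} if the corresponding vertices of $\Gamma$ are adjacent, and $A_{\Lk(a)}$ is the subgroup generated by the letters adjacent to $a$. A nonpositively-curved cube complex $Z$ is \emph{special} if it has a local isometry to some $S_\Gamma$. Such a map amounts to a labeling of the oriented edges of $Z$ by letters, constant on parallelism classes and inverted by reversing an edge, such that:
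\begin{enumerate}
\item[(L1)] distinct oriented edges leaving a vertex have distinct labels;
\item[(L2)] two edges leaving a vertex form the corner of a square exactly when their labels are adjacent.
\end{enumerate}
A local isometry is $\pi_1$-injective, and lifts to a convex embedding of universal covers.

Suppose that $Z$ is compact. For a vertex $z$ and a letter $a$, let $z\cdot a$ be the endpoint of the $a$--edge leaving $z$, if there is one. Otherwise, let $z\cdot a$ be the initial vertex of the maximal, possibly trivial, path of $a$--edges ending at $z$. This is the canonical completion of~\cite{HW}.

\begin{lem}\label{lem:completion}
This rule defines a right action of $A_\Gamma$ on $Z^{(0)}$.
\end{lem}

\begin{proof}
By (L1), the letters $a$ and $a^{-1}$ act as inverse permutations. Let $a,b$ be adjacent, and suppose that a $b$--edge leads from $z$ to $z'$. By repeated use of (L2), the $b$--edges match the maximal $a$--path or $a$--cycle through $z$ isomorphically with the one through $z'$. So a $b$--edge leads from $z\cdot a$ to $z'\cdot a$. Thus $a$ is an automorphism of the finite directed graph of $b$--edges. This graph determines the permutation $b$, so $a$ and $b$ commute.
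\end{proof}

Let $Z$ be connected and based at $x$. A right $A_\Gamma$-set $\Omega\supseteq Z^{(0)}$ \emph{extends $Z$} if $z\cdot a=z'$ whenever $Z$ has an $a$--edge from $z$ to $z'$. In that case, the orbit of $x$ is the vertex set of a connected cover $Y\to S_\Gamma$ whose fundamental group is the stabilizer of $x$. The based lift $Z\to Y$ is locally injective and injective on vertices, so it is an embedding.

\section{Consequences of Theorem~\ref{thm:B}}\label{sec:consequences}
We need two theorems about a hyperbolic group $G$. If a finite-index subgroup of $G$ acts properly and cocompactly on a CAT(0) cube complex, then $G$ has such an action too \cite[Lemma~7.14]{Wise}; see also~\cite{BW}. Moreover, every such action of $G$ is virtually special \cite[Theorem~1.1]{Agol}.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Fix a proper, cocompact, virtually special action of $G$ on $\wt X$, and a vertex $\tilde x$. Given $Q\in\mathcal Q_K$, let $A\subseteq G$ be the set of vertices on geodesics of the Cayley graph with both ends in $Q$. Then $A$ is a union of at most $\gr_G(K)$ orbits of $Q$.

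Any two points of $A$ are joined by a concatenation of at most three geodesics with vertices in $A$. Hence $A$ is quasiconvex with a constant independent of $Q$ and $K$. By stability of quasigeodesics, the same is true of $A\tilde x\subseteq\wt X$. Since $\wt X$ is uniformly locally finite, Lemma~\ref{lem:hull} shows that the convex hull of $A\tilde x$ has at most $P_0\,\gr_G(K)$ orbits of vertices under $Q$, with $P_0$ independent of $Q$ and $K$. Theorem~\ref{thm:B}(2) now gives the upper bound.

The first lower bound is Proposition~\ref{prop:lower} for large $K$, and holds for the remaining $K$ after decreasing $c$. The second follows from the first and the inequality $\Emb_{G,\cS}(\{1\},n)>n$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $G$ be a non-elementary hyperbolic group with a fixed finite generating set. There are $c,n_0>0$ such that, for all sufficiently large $K$, some $K$-quasiconvex subgroup $Q$ and some $g\in G-Q$ with $\|g\|\le n_0$ satisfy $D_G(Q,g)\ge c\,\gr_G(K)$.
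\end{prop}

\begin{proof}
Write $(u|v)$ for the Gromov product at $1$, and choose $\delta$ so that $(u|w)\ge\min\{(u|v),(v|w)\}-\delta$ always holds. Choose infinite-order elements $t_1,t_2$ with disjoint pairs of fixed points at infinity. Then $E_0=\sup_{i,j\in\ZZ}(t_1^i|t_2^j)$ is finite. Put $E=E_0+2\delta$.

By the local-to-global principle and stability of quasigeodesics \cite[Chapter~3]{CDP}, there are $D>2E$ and $\kappa$ with the following property.
\begin{enumerate}
\item[$(*)$] If $h_1,\dots,h_m$, with $m\ge1$, have length at least $D$ and $(h_i^{-1}|h_{i+1})\le E$ for $i<m$, then $h_1\cdots h_m\ne1$. Moreover, every geodesic from $1$ to $h_1\cdots h_m$ is within distance $\kappa$ of any broken geodesic through the partial products.
\end{enumerate}
Since $G$ is nonamenable, there is also $\theta<1$ with $\gr_G(\rho-1)\le\theta\,\gr_G(\rho)$ for all $\rho\ge1$.

\emph{The subgroup:} Let $\rho\ge D$ be a large integer. No element has Gromov product greater than $E_0+\delta$ with both a power of $t_1$ and a power of $t_2$. So for some $t_0\in\{t_1,t_2\}$, at least half of the elements $u$ of length $\rho$ satisfy
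\begin{equation}\label{eq:g1}
(u^{-1}|t_0^l)\le E_0+\delta\quad\text{for all }l\in\ZZ.
\end{equation}
By Bertrand's postulate, we can choose such elements $u_i$, $i\in\ZZ/M$, at pairwise distance at least $D$, where $M$ is prime and $M\ge c_1\gr_G(\rho)$ for $c_1=(1-\theta)/(4\,\gr_G(D))$. For $i\ne j$ we have $(u_i^{-1}|u_i^{-1}u_j)=\|u_i^{-1}u_j\|/2>E$. Hence \eqref{eq:g1} and hyperbolicity give
\begin{equation}\label{eq:g2}
(u_i^{-1}u_j|t_0^l)\le E\quad\text{for all }l\in\ZZ.
\end{equation}
Let $t$ be a power of $t_0$, with exponent independent of $\rho$, all of whose nontrivial powers have length at least $D$. Define $Q=\langle u_itu_{i+1}^{-1}:i\in\ZZ/M\rangle$.

\emph{Quasiconvexity:} Each nontrivial $q\in Q$ can be written as
\[q=u_{i_1}\,t^{l_1}\,(u_{j_1}^{-1}u_{i_2})\,t^{l_2}\cdots(u_{j_{m-1}}^{-1}u_{i_m})\,t^{l_m}\,u_{j_m}^{-1},\]
where $m\geq 1$, $l_s\ne0$, $j_s=i_s+l_s$ and $j_s\ne i_{s+1}$. By \eqref{eq:g1} and \eqref{eq:g2}, property $(*)$ applies to this product. We have $Qu_it^l=Qu_{i+l}$, and $\langle t\rangle$ is quasiconvex, so the segments corresponding to powers of $t$ are within distance $\rho+O(1)$ of $Q$. Each other segment has both ends within distance $\rho$ of a single point of $Q$, so it too is within distance $\rho+O(1)$ of $Q$. Therefore $Q$ is $(\rho+C)$-quasiconvex, for an integer $C$ independent of $\rho$.

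\emph{The element:} Let $i\ne j$ and $g=u_iu_j^{-1}\ne1$. For any nontrivial $q\in Q$, property $(*)$ also applies to
\[u_i^{-1}qu_j=(u_i^{-1}u_{i_1})\,t^{l_1}\cdots t^{l_m}\,(u_{j_m}^{-1}u_j),\]
once trivial end factors are deleted. This element is thus nontrivial, so $g\notin Q$.

If $H\ge Q$, then the cosets $Hu_s$, $s\in\ZZ/M$, form an orbit of $\langle t\rangle$ whose size divides the prime $M$. If $g\notin H$, then $Hu_i\ne Hu_j$, and so $[G:H]\ge M$.

Finally, fix $\ell$ with $\theta^\ell<c_1$, and assume $\rho\ge\ell$. Then $\gr_G(\rho-\ell)<M$, so geodesic words for two of the $u_s$ have the same suffix of length $\rho-\ell$. Using these two to define $g$ gives $\|g\|\le2\ell$. Take $\rho=\lfloor K\rfloor-C$, and note that $\gr_G(\rho)\ge\gr_G(K)/\gr_G(C)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}
We build the cover from the canonical completion by repeating one operation.

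Let $\Omega$ be an $A_\Gamma$-set, let $a$ be a letter, and let $C\subseteq\Omega$ be $A_{\Lk(a)}$-invariant. To \emph{insert $h$ layers along $a$ at $C$}, adjoin the \emph{layers} $C\times\{1\},\dots,C\times\{h\}$ to $\Omega$. For each $c\in C$, replace the $a$--arrow $c\mapsto c\cdot a$ by
\[c\mapsto(c,1)\mapsto\dots\mapsto(c,h)\mapsto c\cdot a.\]
A generator other than $a^{\pm1}$ acts on $\Omega$ as before. On each layer it acts through the first coordinate if it is adjacent to $a$, and trivially otherwise.

\begin{lem}\label{lem:insert}
The result is an $A_\Gamma$-set.
\end{lem}

\begin{proof}
A generator adjacent to $a$ preserves $C$ and commutes with $a$ on $\Omega$, so it permutes the $a$--arrows of the new set. The generators other than $a^{\pm1}$ act on each layer through the retraction $A_\Gamma\to A_{\Lk(a)}$, so the relations among them hold too.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:A}]
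Let $x$ be the base vertex of $Z$, and put $R=|Z^{(0)}|$ and $n=|g|$. Let $\Omega_0=Z^{(0)}$ carry the action of Lemma~\ref{lem:completion}.

Write $g=g_0w$, where $g_0$ labels a path in $Z$ from $x$ to some vertex $y$, and $|w|\le n$ is as small as possible. It suffices to find an $A_\Gamma$-set extending $Z$, with at most $R(\lfloor n/2\rfloor+2)$ points, in which $y\cdot w\ne x$. If $w=1$, then $y\ne x$ and $\Omega_0$ will do. Assume that $w\ne1$.

\emph{Decomposing $w$:} Take a geodesic word for $w$, with first letter $a_1$. Cut it just before the first letter $a_2$ that does not commute with $a_1$, then just before the next letter $a_3$ that does not commute with $a_2$, and so on. Rearranging within each piece gives a geodesic word
\[w=a_1^{j_1}u_1\,a_2^{j_2}u_2\cdots a_k^{j_k}u_k,\qquad j_i\ge1,\quad u_i\in A_{\Lk(a_i)}.\]
The word $u_i$ involves neither $a_i^{\pm1}$ nor $a_{i+1}^{\pm1}$.

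Let $C_0=y\cdot A_{\Lk(a_1)}\subseteq\Omega_0$. This is the set of vertices joined to $y$ by paths in $Z$ whose labels are adjacent to $a_1$. By minimality of $|w|$, no $a_1$--edge of $Z$ leaves $y$. By (L2), none leaves any vertex of $C_0$. Likewise, either every vertex of $C_0$ has an incoming $a_1$--edge in $Z$, or none has.

\emph{The sets $\Omega_i$:} For $1\le i\le k$, form $\Omega_i$ from $\Omega_{i-1}$ by inserting $h_i$ layers along $a_i$ at $C_{i-1}$. We will choose $h_i$ so that $C_i=C_{i-1}\cdot a_i^{j_i}$ is one of the new layers. In $\Omega_i$, the set $C_i$ is then fixed pointwise by $a_{i+1}$ and is invariant under all generators other than $a_i^{\pm1}$. In particular it is $A_{\Lk(a_{i+1})}$-invariant, so the next insertion is defined.

Every layer has $|C_0|$ points. No edge of $Z$ is altered, so each $\Omega_t$ extends $Z$. By induction on $i$,
\begin{equation}\label{eq:prefix}
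y\cdot a_1^{j_1}u_1\cdots a_i^{j_i}u_i\in C_i\quad\text{in }\Omega_t,\text{ for }i\le t.
\end{equation}
In particular, $y\cdot w\ne x$ in $\Omega_k$.

Suppose that the vertices of $C_0$ have incoming $a_1$--edges in $Z$. The initial vertices of these edges are distinct and lie outside $C_0$, so $|C_0|\le R/2$. Taking $h_i=j_i$ gives $|\Omega_k|\le R+Rn/2$, as required.

From now on we assume that there are no such edges. Then $a_1$ fixes $C_0$ pointwise in $\Omega_0$. So for every $i$, the letter $a_i$ cyclically permutes $C_{i-1}$ and the $h_i$ layers inserted there. We call their union the \emph{$i$th ring}. Consecutive rings meet in one of the sets $C_i$, and other pairs of rings are disjoint. Let $h_i+1$ be the least positive integer not dividing $j_i$. Then $C_i$ is a new layer, and
\begin{equation}\label{eq:h}
2h_i\le j_i+1\ \text{ if }j_i\ne2,\qquad 2h_i=j_i+2\ \text{ if }j_i=2.
\end{equation}
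Indeed, this is clear if $h_i=1$. If $h_i=2$, then $j_i$ is even. If $h_i\ge3$, then $h_i(h_i-1)$ divides $j_i$.

\emph{Stopping early:} Follow the trajectory of $y$ in $\Omega_t$ as $w$ is read. For $i\le t$, an \emph{$i$-move} is an application of $a_i^{\pm1}$ to a point of the $i$th ring. A step is an $i$-move for at most one $i$. A step that is not a move preserves $Z^{(0)}$ and every inserted layer.

Suppose that $y\cdot w=x$ in $\Omega_t$, so that $t<k$. The prefix $a_1^{j_1}u_1\cdots a_t^{j_t}u_t$ makes exactly $j_i$ $i$-moves for each $i\le t$, and ends in $C_t$. The next $j_{t+1}$ letters make no moves. The rest of the word returns to $Z^{(0)}$, so it makes some number $\rho_i\ge1$ of $i$-moves for each $i\le t$. These numbers depend on $t$, and they satisfy
\begin{equation}\label{eq:count}
\sum_{i\le t}(j_i+\rho_i)+j_{t+1}\le n.
\end{equation}
Call $t\ge0$ \emph{slack} if $y\cdot w=x$ in $\Omega_t$ and $(j_i,\rho_i)\ne(2,1)$ for all $i\le t$. Since $k$ is not slack, there is a least $t$ that is not slack. If $t=0$, then $\Omega_0$ is the required set. Otherwise, we apply \eqref{eq:count} to the slack index $t-1$ and use \eqref{eq:h}, obtaining
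\[2\sum_{i\le t}h_i\le\sum_{i<t}(j_i+\rho_i)+j_t+2\le n+2.\]
Hence $|\Omega_t|\le R+|C_0|(\lfloor n/2\rfloor+1)\le R(\lfloor n/2\rfloor+2)$. If $y\cdot w\ne x$ in $\Omega_t$, we are done.

\emph{Shortening a ring:} In the remaining case, $y\cdot w=x$ in $\Omega_t$, and the trajectory in $\Omega_t$ has $(j_i,\rho_i)=(2,1)$ for some $i\le t$. The $i$th ring consists of $C_{i-1}$, a middle layer $C_{i-1}\times\{1\}$, and $C_i=C_{i-1}\times\{2\}$. Write $w=\alpha a_i^2\beta$, where $a_i^2$ is the $i$th displayed power, and let $c=y\cdot\alpha\in C_{i-1}$. Then $(c,2)\cdot\beta=x$. The only $i$-move made by $\beta$ must go directly from $C_i$ to $C_{i-1}$. So the trajectories of $y$ under $\alpha$ and of $(c,2)$ under $\beta$ both avoid the middle layer.

Delete the middle layer, and let $a_i$ interchange $c'$ and $(c',2)$ for all $c'\in C_{i-1}$. The result is an $A_\Gamma$-set extending $Z$: it is what the insertions produce if only the layer $C_i$ is inserted at stage $i$. The two trajectories above are unchanged, but now $c\cdot a_i^2=c$. Since $\beta$ acts as a permutation,
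\[y\cdot w=c\cdot\beta\ne(c,2)\cdot\beta=x.\]
The new set is smaller than $\Omega_t$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:A}]
Write $n=2(k-1)+e$ with $e\in\{1,2\}$, so that $k+e=\lfloor n/2\rfloor+2$. Let $A$ be the right-angled Artin group on $a_1,\dots,a_k$ in which $a_i,a_j$ are adjacent exactly when $|i-j|\ge2$. Let $B$ be free of rank two, and let $A_\Gamma=A\times B$.

Choose a surjection $B\to\mathrm{Sym}(R)$. Let $Z$ be the product of the corresponding $R$-sheeted cover of the rose with the Salvetti complex of $\langle a_2,\dots,a_k\rangle$, based at a vertex $x$. Put
\[g=a_1\cdots a_{k-1}\,a_k^{e}\,a_{k-1}^{-1}\cdots a_1^{-1}.\]
This word is reduced in $A_\Gamma$ and involves $a_1$, so $|g|=n$ and $g\notin\pi_1Z$. A complex $Y$ satisfying (1) and (2) need not contain a lift of this word unless it is a cover. As in~\cite{HP}, we therefore read condition (2), for a general local isometry, as saying that a path representing $g$ lifts to a non-closed path at $x$. By Lemma~\ref{lem:completion}, it then suffices to show that every $A_\Gamma$-set $\Omega$ extending $Z$ with $x\cdot g\ne x$ has at least $R(k+e)$ points.

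Let $x_i=x\cdot a_1\cdots a_i$ for $0\le i<k$. By induction, $x_i$ is fixed by $a_j$ for all $j\ge i+2$. Since $g$ moves $x$, the element $a_k^e$ moves $x_{k-1}$. As $e\in\{1,2\}$, the $\langle a_k\rangle$-orbit of $x_{k-1}$ has at least $e+1$ points, all moved by $a_k$.

If $a_{i+1}$ fixed $x_i$ for some $i\le k-2$, then $x_i$ would be fixed by every $a_j$ with $j>i$. Then $x_{k-1}=x_i$ would be fixed by $a_k$, a contradiction. So the largest index of a generator of $A$ moving $x_i$ is $i+1$. The points $x_0,\dots,x_{k-2}$ are therefore distinct and lie outside the orbit just considered. Hence $|x\cdot A|\ge k+e$.

All points of $x\cdot A$ have the same stabilizer in $B$, and each has $B$-orbit isomorphic to $Z^{(0)}$. Since $R\ne2$, distinct points of such an orbit have distinct stabilizers. So the points of $x\cdot A$ lie in distinct $B$-orbits, and $|\Omega|\ge R(k+e)$.
\end{proof}

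\begin{rem}[The separating index]\label{rem:index}
For $R\ge3$, one extra vertex makes the same lower bound hold for every separating subgroup. Add an isolated vertex $s$ to $\Gamma$. Form $Z'$ from $Z$ by adding an $s$--loop at $x$, an $s$--edge from a vertex $x'\ne x$ to a new vertex $z$, and an $a_1$--loop at $z$. Then $Z'\to S_\Gamma$ is a local isometry. No $a_1$--edge leaves $x$, so $g\notin\pi_1Z'$ by convexity.

Suppose that $\pi_1Z'\le H$ and $g\notin H$. Consider the natural map $Z'^{(0)}\to H\backslash A_\Gamma$. As $B$ acts primitively on $Z^{(0)}$, this map is injective or constant on $Z^{(0)}$. If it were constant, the $s$--edges would force $z$ and $x$ to have the same image. That image would be fixed by every $a_i$, and hence by $g$. So the map is injective on $Z^{(0)}$, and the preceding proof gives
\[D_{A_\Gamma}(\pi_1Z',g)\ge\left(|Z'^{(0)}|-1\right)\left(\lfloor n/2\rfloor+2\right).\]
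\end{rem}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}
Let $G,\wt X,\tilde x,r$ be as in the theorem. Choose a finite-index normal subgroup $G'$ that acts freely with special quotient $X$. Put $F=G/G'$, and write $\bar g$ for the image of $g$ in $F$. For $Q\le G$, put $Q'=Q\cap G'$.

We first choose a local isometry that respects the action of $F$. Following~\cite{HW}, let $\Gamma$ be the crossing graph of the hyperplanes of $X$, and label each oriented edge by its dual transversely oriented hyperplane. By hypothesis there is a local isometry $X\to S_\Lambda$ for some $\Lambda$. Its existence shows that hyperplanes are two-sided and do not cross themselves. The new label of an edge determines its $\Lambda$-label, and adjacent new labels give adjacent $\Lambda$-labels. Hence (L1) and (L2) hold for the new labeling.

The group $F$ acts on $X$, and thus on $A_\Gamma$ by automorphisms that permute the letters. For vertices $u,v\in\wt X$, let $\lambda(u,v)\in A_\Gamma$ be the element labeling any path from $u$ to $v$. Then
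\begin{equation}\label{eq:lambda}
\lambda(u,w)=\lambda(u,v)\lambda(v,w),\qquad\lambda(gu,gv)=\bar g\left(\lambda(u,v)\right).
\end{equation}
For each $v$, the map $h\mapsto\lambda(v,hv)$ is an injective homomorphism $G'\to A_\Gamma$.

The next proposition says that passing from $G'$ to $G$ costs only a constant factor, provided that the complex being completed is invariant under all of $Q$.

\begin{prop}[Equivariant completion]\label{prop:equivariant}
Let $Q\le G$ preserve a convex subcomplex $\wt Y\ni\tilde x$ with $N<\infty$ orbits of vertices. Then some subgroup $H\ge Q$ of index at most $|F|N$ separates $\{g\in G:g\tilde x\in\wt Y\}$ modulo $Q$.
\end{prop}

\begin{proof}
The complex $Y=Q'\backslash\wt Y$ is compact, and $Y\to X\to S_\Gamma$ is a local isometry. Give $Y^{(0)}$ the action of Lemma~\ref{lem:completion}. The group $Q$ acts on $Y$, with $q$ taking $a$--edges to $\bar q(a)$--edges. The completion is defined by the same rule for every letter, so
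\[q(y\cdot a)=(qy)\cdot\bar q(a)\qquad(q\in Q,\ y\in Y^{(0)},\ a\in A_\Gamma).\]
On $Y^{(0)}\times F$, define
\[(y,f)\cdot g=\left(y\cdot f(\lambda(\tilde x,g\tilde x)),\,f\bar g\right),\qquad q(y,f)=(qy,\bar qf).\]
The first formula is a right action of $G$, by \eqref{eq:lambda}. The second is a left action of $Q$ that commutes with it. So $G$ acts on $Q\backslash(Y^{(0)}\times F)$, a set with at most $|F|N$ points. Let $H$ be the stabilizer of the class of $([\tilde x],1)$, where brackets denote images in $Y$.

If $g\tilde x\in\wt Y$, we can compute $\lambda(\tilde x,g\tilde x)$ along a path in $\wt Y$. Hence $([\tilde x],1)\cdot g=([g\tilde x],\bar g)$. In particular, $Q\le H$. Suppose that $g\tilde x,g'\tilde x\in\wt Y$ and $Hg=Hg'$. Then some $q\in Q$ satisfies $[qg\tilde x]=[g'\tilde x]$ and $\bar q\bar g=\bar g'$. After multiplying $q$ on the left by an element of $Q'$, we have $qg\tilde x=g'\tilde x$. Now $g'^{-1}qg$ lies in $G'$ and fixes $\tilde x$. It is therefore trivial, so $Qg=Qg'$.
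\end{proof}

It remains to count vertices in convex hulls. The following lemma is what replaces $\dim\wt X$ by $r$ in the exponent.

\begin{lem}\label{lem:rank}
For any vertices $z,v\in\wt X$, there is a vertex $v'$ on a geodesic from $z$ to $v$ such that $|\cM(z,v')|\le r$ and $d(v,v')\le|X^{(0)}|\dim\wt X$.
\end{lem}

\begin{proof}
For $W\in\cM(z,v)$, let $\cP(W)$ be the set of $V\in\cW(z,v)$ for which $W$ is the only maximal element with $V\le W$. These sets are upward closed and pairwise disjoint. So elements of different sets are incomparable, and hence cross.

The complement of $\cP(W)$ equals $\cW(z,v_W)$ for a vertex $v_W$ on a geodesic from $z$ to $v$. We have $\cM(z,v_W)=\cM(z,v)-\{W\}$, and a geodesic $\gamma_W$ from $v$ to $v_W$ crosses exactly the hyperplanes in $\cP(W)$. Let $A_W\le A_\Gamma$ be generated by the labels on $\gamma_W$. Crossing hyperplanes have distinct, adjacent labels, so the groups $A_W$ generate their direct product.

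Suppose that $|\cP(W)|\ge|X^{(0)}|$. Then $\gamma_W$ contains two vertices $p,hp$ with $1\ne h\in G'$, and
\[1\ne\lambda(v,hv)=\lambda(v,hp)\lambda(p,v)\in A_W.\]
Since $A_\Gamma$ is torsion-free and $G'$ contains no $\ZZ^{r+1}$, this happens for at most $r$ of the hyperplanes $W$. So if $|\cM(z,v)|>r$, then $d(v,v_W)<|X^{(0)}|$ for some $W$. Replace $v$ by $v_W$ and repeat. The process stops after at most $\dim\wt X$ steps.
\end{proof}

\begin{prop}\label{prop:count}
There is a constant $P_1$, depending only on $X$, with the following property. Let $\wt Z\subseteq\wt Y$ be nonempty $Q$-invariant convex subcomplexes. Suppose that $\wt Z$ has at most $R$ orbits of vertices under $Q$, and that the hyperplanes crossing $\wt Y$ but not $\wt Z$ lie in at most $m$ orbits. Then $\wt Y$ has at most $P_1R(|F|m+1)^r$ orbits of vertices.
\end{prop}

\begin{proof}
Fix a vertex $z\in\wt Z$, and let $Y_z$ be the set of vertices of $\wt Y$ with gate $z$. Gates are $Q$-equivariant, so it suffices to show that $|Y_z|\le P_1(|F|m+1)^r$. Call a hyperplane \emph{visible} if it belongs to $\cW(z,v)$ for some $v\in Y_z$. A visible hyperplane crosses $\wt Y$ but not $\wt Z$.

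We claim that each $Q'$-orbit contains at most one visible hyperplane. For visible $W$, let $\mathcal B(W)$ consist of $W$ and the hyperplanes separating $\wt Z$ from $W$. Order it by declaring $V<V'$ when $V$ separates $\wt Z$ from $V'$. If $W\in\cW(z,v)$ with $v\in Y_z$, then no member of $\cW(z,v)$ crosses $\wt Z$. So $\mathcal B(W)$ is, as an ordered set, $\{V\in\cW(z,v):V\le W\}$. Consequently, for any linear extension $V_1,\dots,V_\ell=W$ of $\mathcal B(W)$, some path from $z$ crosses exactly these hyperplanes in this order.

Suppose that $qW$ is also visible, where $q\in Q'$. Since $\mathcal B(qW)=q\mathcal B(W)$, there is also a path from $z$ crossing $qV_1,\dots,qV_\ell$ in order. Both paths cross each hyperplane in the direction away from $\wt Z$, and $q$ preserves $\wt Z$ and all labels. So the two paths have the same labels, and by (L1) they coincide. Thus $qW=W$, which proves the claim.

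Since $[Q:Q']\le|F|$, there are at most $|F|m$ visible hyperplanes. A vertex $v'\in Y_z$ is determined by the set $\cM(z,v')$ of visible hyperplanes. Hence at most $(|F|m+1)^r$ vertices $v'\in Y_z$ have $|\cM(z,v')|\le r$. All vertices on a geodesic from $z$ to a point of $Y_z$ lie in $Y_z$. So by Lemma~\ref{lem:rank}, every point of $Y_z$ is within distance $|X^{(0)}|\dim\wt X$ of such a vertex $v'$. Take $P_1$ to be the largest number of vertices in a ball of this radius.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\wt Z\ni\tilde x$ be the given $Q$-invariant convex subcomplex. Let $T\ni1$ be a connected subset of the Cayley graph with at most $n+1$ elements, and put $L=\max_{s\in\cS}d(\tilde x,s\tilde x)$. A spanning tree of $T$ yields a connected subgraph $\Theta\subseteq\wt X$ that contains $T\tilde x$ and has at most $Ln$ edges. Let $\wt Y$ be the convex hull of $\wt Z\cup Q\Theta$. By Proposition~\ref{prop:equivariant}, we need only bound the number of $Q$-orbits of vertices in $\wt Y$.

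\emph{The general case:} The subcomplex $\wt Z\cup Q\Theta$ is connected. So a hyperplane that crosses $\wt Y$ but not $\wt Z$ is dual to an edge of $Q\Theta$. Proposition~\ref{prop:count} applies with $m=Ln$, and gives at most $P_1R(|F|Ln+1)^r$ orbits. This proves (1).

\emph{The hyperbolic case:} Now $r\le1$. Let $U$ be the convex hull of $\Theta$. Applying Proposition~\ref{prop:count} to the trivial group and the pair $\{\tilde x\}\subseteq U$ gives $|U^{(0)}|\le P_1(|F|Ln+1)$.

Let $A$ be the vertex set of $\wt Z\cup QU$. It has at most $R+|U^{(0)}|$ orbits under $Q$, and its convex hull is $\wt Y$. Each $qU$ is convex and meets $\wt Z$, so any two points of $A$ are joined by a concatenation of at most three geodesics with vertices in $A$. Hence $A$ is quasiconvex, with a constant depending only on the hyperbolicity constant of $\wt X$. By Lemma~\ref{lem:hull}, $\wt Y$ lies in a uniformly bounded neighborhood of $A$. So it has $O(R+n)$ orbits of vertices, with an implied constant independent of $Q$ and $T$. This proves (2).

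\emph{Optimality of (1):} Given $r\ge2$, let $\Delta$ be the graph consisting of a clique $c_1,\dots,c_r$ and vertices $a_1,\dots,a_r$, where $a_i$ is adjacent only to $c_i$. Let $\sigma_i$ be the automorphism of $A_\Delta$ that inverts $c_i$ and fixes the other generators. Put $\Sigma=\langle\sigma_1,\dots,\sigma_r\rangle\cong(\ZZ/2)^r$ and $G=A_\Delta\rtimes\Sigma$, generated by the $a_i,c_i,\sigma_i$. Then $G$ acts properly, cocompactly and virtually specially on $\wt S_\Delta$, and its largest free abelian subgroups have rank $r$.

Let $R\ge2$ and $n>r$. Choose a prime $p\in[R/2,R]$, and put $m=\lfloor(n-1)/r\rfloor$. Let $Q_0$ be the kernel of the map $\langle a_1,\dots,a_r\rangle\to\ZZ/p$ sending each $a_i$ to $1$. The group $Q=Q_0\times\Sigma$ preserves the convex tree spanned by $\langle a_1,\dots,a_r\rangle$, with $p$ orbits of vertices. The set
\[T=\{a_1\}\cup\{c_i^j:1\le i\le r,\ 0\le j\le m\}\]
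is connected and has at most $n+1$ elements. Suppose that $H\ge Q$ separates $T$ modulo $Q$.

The cosets $\omega_l=Ha_1^l$, for $l\in\ZZ/p$, are distinct, because $a_1\notin H$ and $p$ is prime. They are fixed by $\Sigma$, and $\omega_l\cdot a_i=\omega_{l+1}$ for every $i$. For $1\le j\le m$, the element $c_i^j$ moves $\omega_0$. It commutes with $a_i$, so it moves every $\omega_l$.

Let $L_l$ be the stabilizer of $\omega_l$ in $\ZZ^r=\langle c_1,\dots,c_r\rangle$. It is $\Sigma$-invariant. If $v\in L_l$, then $v-\sigma_iv\in L_l$, so each coordinate of $v$ is zero or has absolute value greater than $m/2$. Hence the $\ZZ^r$-orbit of $\omega_l$ has at least $(m/2)^r$ points. The points of this orbit fixed by $\sigma_1\cdots\sigma_r$ correspond to elements of order at most two in $\ZZ^r/L_l$, of which there are at most $2^r$. So the $p$ cosets $\omega_l$ meet at least $p/2^r$ orbits, and
\[[G:H]\ge p\,(m/4)^r\ge cRn^r\]
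for some $c>0$ depending only on $r$.
\end{proof}

\begin{rem}[Finite extensions]\label{rem:wreath}
Without hyperbolicity, a finite extension can cost a power even when a single element is to be separated. Let $B=F_2*\langle\sigma\mid\sigma^2\rangle$ and $G=B^r\rtimes\ZZ/r$, where $\ZZ/r$ permutes the factors cyclically. This group acts properly, cocompactly and virtually specially on a product of $r$ trees. Let $Q$ be the finite subgroup $\langle\sigma\rangle^r\rtimes\ZZ/r$. For $1\ne w\in F_2$, put $g=(w\sigma w^{-1},1,\dots,1)\notin Q$.

Suppose that $Q\le H$ and $g\notin H$. The $r$ coordinate projections of $H\cap B^r$ all equal one subgroup $B_0\le B$. If some $h\in H\cap B^r$ had first coordinate $w$, then $g=h(\sigma,1,\dots,1)h^{-1}$ would lie in $H$. So $w\notin B_0$, and $[G:H]\ge[B:B_0]^r\ge D_{F_2}(\{1\},w)^r$. With the evident generating sets, this gives
\[\Sep_G(Q,2n+1)\ge\Sep_{F_2}(\{1\},n)^r.\]
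A polynomial bound on the left side with degree independent of $r$ would therefore give $\Sep_{F_2}(\{1\},n)=n^{o(1)}$. A nontrivial word $w$ is a law of $\mathrm{Sym}(N)$ exactly when $D_{F_2}(\{1\},w)>N$, so the length of the shortest law would then grow faster than every power of $N$.
\end{rem}

\end{document}
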